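# Shadows of surface bundles and the constant in Brock's volume theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brock proved that the translation length of a pseudo-Anosov map on the pants graph is at most a constant times the volume of its mapping torus, where the constant depends on the genus $g$. We prove that this dependence cannot be removed, even for the stable translation length: the constant is at least $c\log g$. The examples are lifts of powers of an arbitrary pseudo-Anosov map to almost every finite covering of large degree. The proof uses the shadow swept out by a path in the pants graph as a code for the covering. As a consequence, stable maps compatible with these fibrations need a number of non-simple crossings that is superlinear in the volume.

**Mathematics Subject Classification**: 57K32; 57K20, 57R45

**Keywords**: pants graph; shadow; stable map; hyperbolic volume; random covering

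## Introduction

Let $\Sigma$ be a closed orientable surface of genus $g\ge2$, and let $d_{\mathcal P}$ be the distance in its pants graph. The *translation length* and the *stable translation length* of a mapping class $\phi$ are
$$\ell(\phi)=\min_P d_{\mathcal P}(P,\phi P),\qquad \ell_\infty(\phi)=\lim_{j\to\infty}\frac{\ell(\phi^j)}{j}\le \ell(\phi).$$
Brock [3] proved that for pseudo-Anosov $\phi$ these are comparable to the volume of the mapping torus $M_\phi$, with constants depending on $g$. In one direction Agol [1] removed this dependence. He showed that $\mathrm{vol}(M_\phi)\le 2V_{\rm oct}\,\ell(\phi)$, where $V_{\rm oct}$ is the volume of the regular ideal octahedron. The other direction is measured by
$$K(g)=\sup_\phi \frac{\ell_\infty(\phi)}{\mathrm{vol}(M_\phi)}.$$
To our knowledge, it has remained open whether $K(g)$ is bounded.

This question is closely tied to stable maps and shadows. By Hatcher–Thurston [10], a generic family of functions on $\Sigma$ gives a path in the pants graph. Costantino–Thurston [7] observed that a path of length $n$ gives a shadow with $n$ vertices. They pointed out that the resulting bound on shadow complexity depends on the genus in an uncontrolled way. A bound on $\ell$ independent of the genus would prove, for surface bundles, D. Thurston's conjecture that shadow complexity is linearly bounded by the Gromov norm [14].

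Ishikawa–Koda [11] showed that branched shadows count exactly the non-simple crossings of stable maps. They also determined this number from the volume when the gleams are large. That argument rests on a decomposition from [7]. Over the singular set of a shadow, the manifold is a union of standard blocks, one for each vertex, which does not depend on the gleams. The rest consists of solid tori.

We use the same decomposition, but we bound the amount of information that the blocks can carry instead of their volume. Our main result is the following.

**Theorem 3.3.** *Let $\psi$ be a pseudo-Anosov map of a closed orientable surface $S$. There is $c>0$ such that the proportion of subgroups $H<\pi_1(S)$ of index $d$ with the following property tends to $1$ as $d\to\infty$. Every lift $\phi$ of a positive power of $\psi$ to the covering associated with $H$ satisfies*
$$\ell_\infty(\phi)\ge c\,\mathrm{vol}(M_\phi)\log d .$$

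This answers the question.

**Corollary 3.4.** *There is $c>0$ such that $K(g)\ge c\log g$ for all sufficiently large $g$.*

We also obtain lower bounds for the number of singular fibers of stable maps (Corollary 4.1) and for the constants in Brock's comparisons of the pants graph with convex core volume and Weil–Petersson distance (Corollary 4.2).

Here is the idea. There are about $g^{2g}$ coverings of $S$ of genus $g$, but only about $g^g$ trivalent graphs dual to pants decompositions. A piece of the shadow with $m$ vertices is determined by one such graph and $O(g+m)$ further bits. We show that a piece which sweeps across one fiber nearly determines the covering, after another $O(g+m)$ bits. So $m$ must be at least a constant times $g\log g$.

The comparison of $g^g$ with $g^{2g}$ is due to Guth–Parlier–Young [9], who used it to show that pants decompositions of random surfaces are long. The encoding of moves follows Sleator–Tarjan–Thurston [16]. Their method also gives the lower bound of order $g\log g$ for the diameter of the pants graph modulo the mapping class group (see [6, 15]), which says nothing about translation lengths. We also use W. Thurston's straightening and Stallings' folding [17]. The new step is to recover the covering from a piece of the shadow.

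We do not settle D. Thurston's conjecture itself, since an arbitrary shadow need not come from a path in the pants graph of the fiber. Nor do we claim that $\log g$ is the exact order of $K(g)$.

The paper is organized as follows. Section 1 sets up the blocks and collects facts on coverings and geodesic simplices. Section 2 contains two combinatorial lemmas. Section 3 proves the main theorem, and Section 4 gives applications.

Throughout, $S$ and $\psi$ are fixed and $g_0$ is the genus of $S$. The letter $C$ denotes positive constants, varying from line to line, that depend only on $S$ and $\psi$. We put $0\log0=0$.

## 1. Preliminaries

### 1.1. The shadow of a path in the pants graph

Two pants decompositions are adjacent if they differ in one curve, and the old and new curves either meet twice in a four-holed sphere or meet once in a one-holed torus.

Let $\phi$ be a pseudo-Anosov map of $\Sigma$, and let $P_0,\dots,P_n=\phi P_0$ be a path. Extend it by $P_{s+n}=\phi P_s$, and choose representatives of the curves and of $\phi$ for which these relations hold exactly. The infinite cyclic covering of $M_\phi$ is $\Sigma\times\mathbb R$, with deck group generated by $(x,r)\mapsto(\phi(x),r+n)$. All constructions below are made invariant under this group.

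Let $\gamma$ be a curve and $[i,j]$ a maximal interval of indices $s$ with $\gamma\in P_s$. The interval is finite, because $\phi$ has no periodic curve. A thin neighborhood of $\gamma\times[i,j]$ is a solid torus. Let $V$ be the union of all these solid tori, and let $X$ be the closure of its complement.

The integer levels cut $X$ into products of a pair of pants with an interval and, for each $s$, one further piece, in which the move from $P_{s-1}$ to $P_s$ takes place. Absorb each maximal stack of products into the piece above it, and call the result the *block* $B_s$.

Up to homeomorphism there are two kinds of blocks. The boundary of a block consists of annuli in $\partial V$ and of *lower* and *upper* pairs of pants, two of each or one of each. Every upper pair of pants is a lower pair of pants of exactly one later block, and blocks meet only in this way. We write $z_s$ for the union of the $2g-2$ pairs of pants separating the blocks of index at most $s$ from the others. A *slab* is a union of blocks with consecutive indices.

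This is the decomposition used in [1]. In the language of [7, 11], the dual graphs of the $P_s$ sweep out a shadow, and $X$ lies over a neighborhood of its singular set. The gleams describe how $V$ is attached, and they play no role below.

Fix a triangulated model pair of pants with numbered boundary circles, called *cuffs*. Mark every upper pair of pants by an orientation-preserving homeomorphism from the model. Such a homeomorphism is determined up to isotopy by what it does to the set of cuffs. Hence marked blocks fall into finitely many *types*. For each type, fix a triangulation extending those of its pairs of pants. This triangulates $X$ with a bounded number of tetrahedra in each block.

A map from a simplex to a hyperbolic manifold is *straight* if its lift to $\mathbb H^3$ is given by barycentric coordinates in the hyperboloid model. Straight simplices may be degenerate.

**Lemma 1.1.** *The identity of $M_\phi$ is homotopic to a map $f$ that is straight on the tetrahedra of $X$ and sends $V$ into finitely many closed geodesics.*

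*Proof.* The core of each solid torus is essential in a fiber, so it is homotopic to a closed geodesic. By homotopy extension, the identity is homotopic to a map that sends each solid torus to its geodesic through a map to a circle. Now straighten on $X$ by the geodesic homotopy. In the universal covering, each component of $\partial V$ is mapped into a geodesic line and stays in that line during the homotopy. So the homotopy extends over $V$ inside the closed geodesics. ∎

We also write $f$ for the lift of this map to the infinite cyclic covering. It is proper and has degree one.

### 1.2. Coverings of a surface

Fix generators $a_1,\dots,a_{2g_0}$ of $\Pi=\pi_1(S)$. For a subgroup $H$ of index $d$, let $G(H)$ be its Schreier graph, with edges oriented and labeled by the $a_i$. It has $d$ vertices and determines $H$ up to conjugacy, so at most $d$ subgroups have the same graph. The covering associated with $H$ has genus $g=(g_0-1)d+1$.

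A graph is a *$\kappa$-expander* if every set $A$ of at most half of its vertices is joined to its complement by at least $\kappa|A|$ edges.

**Theorem 1.2** ([12, 13, 5]).

1. *The number of subgroups of index $d$ in $\Pi$ is asymptotic to $2d\,(d!)^{2g_0-2}$.*
2. *There is $\kappa\in(0,1]$ such that the proportion of them for which $G(H)$ is a $\kappa$-expander tends to $1$.*

For (1), see Liebeck–Shalev [12]. For (2), fix a hyperbolic metric on $S$. Magee–Naud–Puder [13] prove that, with probability tending to $1$, the covering given by a uniformly random homomorphism $\Pi\to\mathfrak S_d$ has no new Laplace eigenvalue below $1/8$. Such a covering is connected, and the connected ones give the uniform distribution on subgroups. A uniform spectral gap gives uniform expansion of the Schreier graphs by Brooks [5].

We fix $\kappa$ and put $\varepsilon=\kappa/(60g_0)$.

**Lemma 1.3.** *Suppose that $G(H)$ is a $\kappa$-expander, and delete at most $2\varepsilon d$ of its edges. Then one component contains more than half of the vertices and all but at most $d/10$ of the edges of $G(H)$.*

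*Proof.* If every component had at most $d/2$ vertices, some union of components would have between $d/4$ and $d/2$ vertices. This would require deleting $\kappa d/4>2\varepsilon d$ edges. So one component has more than $d/2$ vertices. By expansion, at most $2\varepsilon d/\kappa$ vertices lie outside it. It therefore misses at most $2\varepsilon d+4g_0\varepsilon d/\kappa\le d/10$ edges. ∎

### 1.3. Geodesic simplices and a random Cayley graph

Write $M_\psi=\Gamma\backslash\mathbb H^3$. Then $\Pi$ is normal in $\Gamma$, and we choose $\theta\in\Gamma$ projecting to a generator of $\Gamma/\Pi\cong\mathbb Z$. We denote hyperbolic distance by $\rho$.

Choose points $x,y_1,\dots,y_{2g_0}$ independently and uniformly in a fixed unit ball of $\mathbb H^3$. Let $e_i$ be the broken geodesic $[x,y_i]\cup[y_i,a_ix]$. Let $\mathcal C$ be the graph with vertices $\gamma x$ and edges $\gamma e_i$, for $\gamma\in\Gamma$. We regard it as an abstract graph with a map to $\mathbb H^3$. Its components are the graphs $\theta^t\mathcal C_0$ for $t\in\mathbb Z$, where $\mathcal C_0$ is the Cayley graph of $\Pi$.

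**Lemma 1.4.**

1. *For every geodesic triangle $\Delta$, the expected number of intersections of $\mathcal C$ with $\Delta$ is at most $C$.*
2. *For every geodesic tetrahedron $\sigma$, the number $\nu$ of vertices of $\mathcal C$ in $\sigma$ satisfies $\mathbb E[\nu(1+\log\nu)]\le C$.*

*Proof.* (1) Each $e_i$ consists of two segments $[p,q]$. The endpoints of each are independent and uniform in unit balls, which lie in a fixed ball $D$. Let $E\subset D$ be a piece of a plane. Given $p$, the directions from $p$ to $E$ have solid angle at most
$$\int_E\frac{dA(r)}{\sinh^2\rho(p,r)} .$$
The conditional probability that $[p,q]$ meets $E$ is at most $C$ times this integral. The integral of $\sinh^{-2}\rho(p,r)$ over $p\in D$ is at most $4\pi\,\mathrm{diam}\,D$. So $[p,q]$ meets $E$ with probability at most $C\,\mathrm{area}(E)$, and almost surely in at most one point.

Apply this to $E=D\cap\gamma^{-1}\Delta$ and sum over $\gamma\in\Gamma$. The balls $\gamma D$ have bounded multiplicity and $\mathrm{area}(\Delta)\le\pi$, so (1) follows.

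(2) We may assume that $\sigma$ is nondegenerate. A face $\Delta$ of $\sigma$ lies in an ideal triangle. Let $o$ be the center of that ideal triangle. Its area decays exponentially away from $o$, so $\int_\Delta(1+\rho(o,q))\,dA(q)\le C$.

Use polar coordinates about the vertex of $\sigma$ opposite $\Delta$. Every point of $\sigma$ lies on a ray from this vertex, at some distance $r$ before a point $q\in\Delta$. Since $\sinh(R-r)\le e^{-r}\sinh R$, the volume element is at most $e^{-2r}\,dr\,dA(q)$. Hence
$$\int_\sigma(1+\rho(o,p))\,dp\le C. \tag{1.1}$$

Let $r_1\le\dots\le r_\nu$ be the distances from $o$ to the vertices of $\mathcal C$ in $\sigma$. As $M_\psi$ is closed, a ball of radius $r$ contains at most $Ce^{2r}$ points of $\Gamma x$. Thus $j\le Ce^{2r_j}$, and
$$\nu(1+\log\nu)\le2\nu+\log\nu!\le C\sum_j(1+r_j).$$
The random set $\Gamma x$ has intensity at most $C$ times the volume measure. So the expectation of the right-hand side is bounded, by (1.1). ∎

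## 2. Slabs and foldings

**Lemma 2.1.** *Consider all slabs with at most $m$ blocks, for all pseudo-Anosov maps and all paths in genus $g$. They fall into at most $(2g)^gC^{g+m}$ simplicial isomorphism classes.*

*Proof.* Let the slab be $B_{s_1+1}\cup\dots\cup B_{s_2}$. We list its blocks in an order that costs nothing to describe.

If a pair of pants is a lower pair of pants of a block in the slab, let it *point* to its cuff on the curve removed by that block. If there are two such cuffs, it points to the first. All other pairs of pants point nowhere.

A *state* is a trivalent graph with numbered vertices. Its vertices are pairs of pants, with their pointers, and its half-edges are their numbered cuffs. Two half-edges form an edge exactly when they lie on the same solid torus of $V$. The initial state is given by $z_{s_1}$, with the vertices numbered along a spanning tree. There are at most $C^g$ choices for the tree together with the cuff numbers and pointers. The remaining $2g$ half-edges can be paired in at most $(2g)^g$ ways.

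Call an edge *ready* if each of its endpoints points to it. Only one block removes the curve of a given solid torus. So the endpoints of a ready edge are precisely the lower pairs of pants of one block. At each step, take the ready edge with the least-numbered endpoint and list that block. Record its type, the matching of its lower pairs of pants with the endpoints of the edge, and the pointers of its upper pairs of pants. There are at most $C$ possible records.

Now replace the lower pairs of pants by the upper ones. The annuli of the block show which cuffs lie on the same solid torus, so the record determines the new state.

As long as some block is unlisted, the unlisted block of least index provides a ready edge. Hence every block is eventually listed. The initial state and the records determine all the blocks and all their gluings. ∎

Let $G$ be a connected subgraph of a Schreier graph. A symbol $a\in\{a_i^{\pm1}\}$ is *available* at a vertex $v$ if the edge from $v$ to $va$ belongs to $G$.

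**Definition.** A *folded covering* of $G$ is a finite set $Y$ with a map $q$ to the vertices of $G$, a sign function $Y\to\{\pm1\}$, and a *partner* $ya\in Y$ for every $y\in Y$ and every $a$ available at $q(y)$. We require that each pair $(y,a)$ is of one of two kinds:

- *passing*: $ya$ has the same sign as $y$, $q(ya)=q(y)a$, and $(ya)a^{-1}=y$;
- *returning*: $ya$ has the opposite sign, $q(ya)=q(y)$, and $(ya)a=y$.

The *degree* of a subset of $Y$ is the sum of its signs.

**Lemma 2.2.** *Suppose that a fiber $Y_0=q^{-1}(v_0)$ has nonzero degree. Then $G$ is determined, as a labeled graph, by $Y$, the signs, the partners and the subset $Y_0$.*

*Proof.* The signs tell us which pairs are passing. Let $\sim$ be the smallest equivalence relation on $Y$ such that:

- all points of $Y_0$ are equivalent;
- $y\sim ya$ whenever $(y,a)$ is returning;
- $ya\sim y'a$ whenever $y\sim y'$ and both $(y,a)$ and $(y',a)$ are passing.

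This relation depends only on the given data. The partition into fibers of $q$ satisfies the three conditions, so every class lies in a fiber.

Let $A$ be a class of nonzero degree, and let $a$ be available at $q(A)$. The $a$-returning points of $A$ cancel in pairs. So $A$ has $a$-passing points, and their total degree is that of $A$. Their partners lie in a single class, which we call $Aa$. By the third condition applied to $a^{-1}$, taking partners is a bijection from the $a$-passing points of $A$ to the $a^{-1}$-passing points of $Aa$. Thus $Aa$ has the same degree as $A$, and $(Aa)a^{-1}=A$.

The classes of nonzero degree therefore form a graph that covers $G$. Its fiber over $v_0$ is the single class $Y_0$. Since $G$ is connected, this covering is an isomorphism. ∎

## 3. Translation length and hyperbolic volume

Let $H<\Pi$ have index $d$, and let $\phi$ be a lift of $\psi^k$, $k\ge1$, to the associated covering. Then $M_\phi$ covers $M_\psi$ with degree $kd$. Its fundamental group is generated by $H$ and an element $\vartheta\in\Pi\theta^k$ normalizing $H$. Its infinite cyclic covering is $N=H\backslash\mathbb H^3$.

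Take a path of length $n$ from some $P_0$ to $\phi P_0$, and let $X$ and $f\colon N\to N$ be as in Section 1.1. For $t\in\mathbb Z$ put
$$H_t=\theta^{-t}H\theta^t,\qquad G_t=H\backslash\theta^t\mathcal C_0 .$$
The graph $G_t$ is isomorphic to $G(H_t)$ and comes with a map to $N$. The deck transformation $\vartheta$ sends $G_t$ to $G_{t+k}$ and shifts the indices of the blocks by $\pm n$.

Almost surely $\mathcal C$ is in *general position*, in the following sense. Its vertices and corners avoid the lifts of the straightened triangles of $X$. Its edges are transverse to those triangles, and they avoid the lifts of the straightened edges and of $f(V)$. We consider only such $\mathcal C$.

A *crossing* of a triangle of $X$ with $G_t$ is a pair of points, one in each, with the same image in $N$. Here $X$ is mapped by $f$. For a tetrahedron $\sigma$ of $X$, let $\nu_t(\sigma)$ be the number of pairs consisting of a point of $\sigma$ and a vertex of $G_t$ with the same image. An index $s$ is *bad for $t$* if the triangles of $z_s$ have more than $\varepsilon d$ crossings with $G_t$.

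**Definition.** The *load* $L_t$ is the sum of the following three numbers:

1. the number of crossings of $G_t$ with all triangles of $X$;
2. $\sum_\sigma\nu_t(\sigma)(1+\log\nu_t(\sigma))$, summed over all tetrahedra of $X$;
3. the number of indices that are bad for $t$.

**Lemma 3.1.** *There is $C_1=C_1(\psi)$ such that $\sum_{t=0}^{k-1}L_t\le C_1n$ for some $\mathcal C$ in general position.*

*Proof.* We bound the expectation. By periodicity, summing over $0\le t<k$ and all simplices is the same as summing over all $t\in\mathbb Z$ and one period of simplices. One period has at most $Cn$ simplices.

For a fixed triangle, the crossings with all the $G_t$ correspond to the intersections of one lift with $\mathcal C$. For a fixed tetrahedron, $\nu=\sum_t\nu_t(\sigma)$ is the number of vertices of $\mathcal C$ in one lift, and $\sum_t\nu_t(1+\log\nu_t)\le\nu(1+\log\nu)$. By Lemma 1.4, the first two terms contribute at most $Cn$ in expectation.

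Let $c_{s,t}$ be the number of crossings of $z_s$ with $G_t$. The third term contributes at most
$$\frac1{\varepsilon d}\sum_{t=0}^{k-1}\sum_{s\in\mathbb Z}c_{s,t}=\frac1{\varepsilon d}\sum_{s=0}^{n-1}\sum_{t\in\mathbb Z}c_{s,t}.$$
Each $z_s$ has at most $Cd$ triangles. So this also has expectation at most $Cn$, by Lemma 1.4 (1). ∎

Let $\mathcal E(d,m)$ be the set of isomorphism classes of labeled $\kappa$-expanders that occur as a graph $G_t$ with $L_t\le m$. Here we allow all choices of $H$ of index $d$, $k$, $\phi$, the path, $f$, $\mathcal C$ and $t$.

**Proposition 3.2.** *There is $C_2=C_2(\psi)$ such that, for all $m\ge d$,*
$$|\mathcal E(d,m)|\le d^{(g_0-1)d+d/10}\,e^{C_2m}.$$

*Proof.* Let $G_t$ be a $\kappa$-expander with $L_t\le m$.

We first describe the preimage of an edge $e$ of $G_t$ in a union $X'$ of blocks. The set of pairs in $X'\times e$ with the same image in $N$ is a compact 1-manifold. Indeed, in a tetrahedron with nondegenerate image it is a union of arcs. In a tetrahedron with flat image it is a union of segments, each joining two faces and mapped to a point. These pieces are joined across the triangles.

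Since $e$ avoids $f(V)$, the boundary of this 1-manifold consists of the pairs over the two ends of $e$ and the crossings of $e$ with the pairs of pants in $\partial X'$. Give each pair over an end of $e$ the sign of the local degree of $f$. By the usual orientation argument, an arc joining different ends of $e$ joins equal signs, and an arc returning to the same end joins opposite signs.

**Claim 1.** *There are a slab $X'$ with at most $m+1$ blocks and a connected subgraph $G\subset G_t$ such that:*

- *$G$ contains all but at most $d/10$ edges of $G_t$;*
- *$G$ avoids $f(\partial X')$;*
- *the degree of $f|_{X'}$ over the vertices of $G$ is a nonzero constant.*

*Proof of Claim 1.* For a vertex $v$ of $G_t$, let $u_s(v)$ be the signed number of its preimages in $\bigcup_{j\le s}B_j$. By the description above, $u_s$ takes the same value at both ends of any edge that does not cross $z_s$. So if $s$ is not bad, Lemma 1.3 shows that $u_s$ takes one value $U(s)$ on more than half of the vertices.

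The map $f$ is proper of degree one, and $f(V)$ avoids $G_t$. Hence $U(s)=0$ for very negative $s$ and $U(s)=1$ for very positive $s$. It follows that there are indices $s_1<s_2$, neither of them bad, such that $U(s_1)\ne U(s_2)$ and every index strictly between them is bad. Then $s_2-s_1\le m+1$.

Put $X'=B_{s_1+1}\cup\dots\cup B_{s_2}$. Delete from $G_t$ the edges crossing $z_{s_1}$ or $z_{s_2}$, and let $G$ be the component given by Lemma 1.3. The functions $u_{s_1}$ and $u_{s_2}$ are constant on $G$, which has more than half of the vertices. So the degree of $f|_{X'}$ over $G$ is $U(s_2)-U(s_1)\ne0$. ∎

Let $Y$ be the set of pairs consisting of a point of $X'$ and a vertex of $G$ with the same image, with the signs defined above. Suppose that $y\in Y$ and that $a$ is available at its vertex. Follow the preimage of the corresponding edge, starting from $y$, and let $ya$ be the other end of this arc. Since $G$ avoids $f(\partial X')$, this makes $Y$ a folded covering of $G$. Its fibers have nonzero degree. Choose one fiber $Y_0$.

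**Claim 2.** *Up to isomorphism, there are at most $(2g)^ge^{Cm}$ possibilities for $Y$ together with its signs, its partners and $Y_0$.*

*Proof of Claim 2.* We specify the following data.

(a) The triangulated slab $X'$. By Lemma 2.1 there are at most $(2g)^ge^{Cm}$ choices, since $g\le Cm$. The slab has at most $Cm$ tetrahedra. For each isomorphism class, fix a numbering of the tetrahedra and of their faces.

(b) The number $n_\sigma\le\nu_t(\sigma)$ of points of $Y$ in each tetrahedron $\sigma$. We order these points arbitrarily and record their signs and whether they lie in $Y_0$. Since $\sum n_\sigma\le m$, there are at most $e^{Cm}$ choices.

(c) For each $y$ and each of the $4g_0$ symbols $a$, either the fact that $a$ is not available, or the sequence of faces through which the arc from $y$ to $ya$ leaves the successive tetrahedra. Each crossing is used at most twice, once in each direction. So these sequences have total length at most $2m$. With separators, they form a word of length at most $Cm$ in a fixed alphabet, which gives at most $e^{Cm}$ choices.

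(d) For each arc in (c), its final point. The tetrahedron containing that point is already known from (a)–(c). At most $4g_0n_\sigma$ of the arcs end in $\sigma$. So the number of choices is at most
$$\prod_\sigma n_\sigma^{4g_0n_\sigma}\le e^{4g_0m}.$$

These data determine $Y$, the signs, the partners and $Y_0$. ∎

By Lemma 2.2, there are at most $(2g)^ge^{Cm}$ possibilities for $G$. To recover $G_t$, add vertices until there are $d$, and choose the terminal vertex of each missing edge. At most $d/10$ edges are missing, so this can be done in at most $d^{d/10}$ ways. Finally, $(2g)^g\le d^{(g_0-1)d}e^{Cd}$ and $d\le m$. This proves the proposition. ∎

**Theorem 3.3.** *There is $c=c(\psi)>0$ such that the proportion of subgroups $H<\pi_1(S)$ of index $d$ with the following property tends to $1$ as $d\to\infty$. Every lift $\phi$ of a positive power of $\psi$ to the covering associated with $H$ satisfies*
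$$\ell_\infty(\phi)\ge c\,\mathrm{vol}(M_\phi)\log d .$$

*Proof.* Put $m=d\log d/(2C_2)$, which is at least $d$ for large $d$. Let $\mathcal Z_d$ be the set of subgroups of index $d$ whose Schreier graph either is not a $\kappa$-expander or belongs to $\mathcal E(d,m)$.

By Proposition 3.2, at most $d\cdot d^{(g_0-1)d+3d/5}$ subgroups are of the second kind. By Theorem 1.2 (1), the total number of subgroups is at least $d^{2(g_0-1)d}e^{-Cd}$. Since $g_0-1\ge1$, these estimates and Theorem 1.2 (2) show that the proportion of $\mathcal Z_d$ tends to $0$.

Call $H$ *exceptional* if, for some $k\ge1$, some lift $\phi$ of $\psi^k$ satisfies $\ell(\phi)\le km/(2C_1)$. Apply Lemma 3.1 to a path realizing $\ell(\phi)$. At least half of the indices $0\le t<k$ then have $L_t\le m$, and for these $H_t\in\mathcal Z_d$.

The subgroup $H_{t+k}$ is conjugate to $H_t$ in $\Pi$, and $\mathcal Z_d$ is invariant under conjugation in $\Pi$. So at least half of the orbit of $H$ under conjugation by $\theta$ lies in $\mathcal Z_d$. These orbits partition the subgroups of index $d$. Hence there are at most $2|\mathcal Z_d|$ exceptional subgroups.

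If $H$ is not exceptional, every lift $\phi$ of every $\psi^k$ satisfies
$$\ell(\phi)\ge\frac{k\,d\log d}{4C_1C_2}.$$
Applying this to the powers of $\phi$ gives the same bound for $\ell_\infty(\phi)$. Since $\mathrm{vol}(M_\phi)=kd\,\mathrm{vol}(M_\psi)$, the theorem follows. ∎

**Corollary 3.4.** *There is $c>0$ such that $K(g)\ge c\log g$ for all sufficiently large $g$.*

*Proof.* Fix a pseudo-Anosov map $\psi$ in genus $g_0=2$ and take $d=g-1$. For large $d$, some subgroup $H$ has the property in Theorem 3.3. Conjugation by $\theta$ permutes the finitely many subgroups of index $d$, so some power of $\psi$ lifts to the associated covering. ∎

**Remark 3.5.** All these manifolds cover $M_\psi$, so their injectivity radii are bounded below. The failure of a uniform constant is therefore not caused by short geodesics.

## 4. Stable maps and Teichmüller space

We use the notation of [11] for the singular fibers of a stable map $F$. The sets $\mathrm{II}^2(F)$ and $\mathrm{II}^3(F)$ consist of the two types of fiber components containing two indefinite fold points. A stable map from $M_\phi$ to the annulus $S^1\times\mathbb R$ is *fiberwise* if its first coordinate is the bundle projection.

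**Corollary 4.1.** *There is $c>0$ such that, for all sufficiently large $g$, some closed hyperbolic bundle $M$ with fiber of genus $g$ has the following property. Every fiberwise stable map $F$ of $M$, or of any of its fiberwise cyclic coverings $M'$, satisfies*
$$|\mathrm{II}^2(F)|+2\,|\mathrm{II}^3(F)|\ge c\,V\log g,$$
*where $V$ is the volume of the source of $F$.*

*Proof.* Take $M=M_\phi$ from the proof of Corollary 3.4, so that $M'=M_{\phi^j}$ for some $j\ge1$. It suffices to bound $\ell(\phi^j)$ by a universal multiple of the left-hand side. This is the construction of [10], which we recall.

Since $F$ is stable, we may perturb its second coordinate to a generic family of functions on the fibers without changing the numbers of singular fibers. For all but finitely many parameters, the function is Morse with distinct critical values. Its essential regular level curves, taken up to isotopy, then form a pants decomposition. This decomposition is unchanged at a birth or death, and at a crossing of critical points lying in different level components.

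At the remaining parameters, two saddles lie in one level component, which belongs to $\mathrm{II}^2(F)\cup\mathrm{II}^3(F)$. The level curves change only in a neighborhood of that component, a surface of Euler characteristic $-2$. After capping its inessential boundary curves with disks, there are finitely many possible configurations of old and new curves. So the pants decomposition changes by a universally bounded number of moves. Going once around the circle gives the required path. ∎

For a point $Z$ of the Teichmüller space of $\Sigma$, let $P_Z$ be any shortest pants decomposition. Brock [2] compared $d_{\mathcal P}(P_Z,P_{Z'})$ with the volume of the convex core of the quasi-Fuchsian manifold $Q(Z,Z')$, and with the Weil–Petersson distance. Because Theorem 3.3 concerns the stable length, it bounds the multiplicative constants in these comparisons, whatever additive constants are allowed.

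**Corollary 4.2.** *There is $c>0$ such that the following holds for all sufficiently large $g$. Suppose that*
$$d_{\mathcal P}(P_Z,P_{Z'})\le K\,\delta(Z,Z')+K'$$
*for all $Z,Z'$ in the Teichmüller space of genus $g$. Then:*

1. *$K\ge c\log g$ if $\delta$ is the volume of the convex core of $Q(Z,Z')$;*
2. *$K\ge c\sqrt g\log g$ if $\delta$ is the Weil–Petersson distance;*
3. *$K\ge c\,g\log g$ if $\delta$ is the Teichmüller distance.*

*Proof.* Let $\phi$ be the lift of $\psi^k$ from the proof of Corollary 3.4, with $d=g-1$. Let $Z$ be the lift of a fixed hyperbolic structure on $S$. Apply the inequality to $\phi^{-j}Z$ and $\phi^jZ$, with the translates of $P_Z$. The left-hand side is at least $2j\,\ell_\infty(\phi)\ge jkd\log d/C$.

By Brock–Bromberg [4], the volume of the convex core of $Q(\phi^{-j}Z,\phi^jZ)$ differs from $2j\,\mathrm{vol}(M_\phi)=2jkd\,\mathrm{vol}(M_\psi)$ by an amount bounded in $j$; see also [8]. Lifting to a covering of degree $d$ multiplies Weil–Petersson lengths by $\sqrt d$ and preserves Teichmüller lengths. So in cases (2) and (3), $\delta$ is at most $Cjk\sqrt d$ and $Cjk$ respectively. Divide by $j$ and let $j\to\infty$. ∎

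## References

[1] I. Agol, *Small 3-manifolds of large genus*, Geom. Dedicata 102 (2003), 53–64.

[2] J. Brock, *The Weil–Petersson metric and volumes of 3-dimensional hyperbolic convex cores*, J. Amer. Math. Soc. 16 (2003), 495–535.

[3] J. Brock, *Weil–Petersson translation distance and volumes of mapping tori*, Comm. Anal. Geom. 11 (2003), 987–999.

[4] J. Brock and K. Bromberg, *Inflexibility, Weil–Petersson distance, and volumes of fibered 3-manifolds*, Math. Res. Lett. 23 (2016), 649–674.

[5] R. Brooks, *The spectral geometry of a tower of coverings*, J. Differential Geom. 23 (1986), 97–107.

[6] W. Cavendish and H. Parlier, *Growth of the Weil–Petersson diameter of moduli space*, Duke Math. J. 161 (2012), 139–171.

[7] F. Costantino and D. Thurston, *3-manifolds efficiently bound 4-manifolds*, J. Topol. 1 (2008), 703–745.

[8] S. Kojima and G. McShane, *Normalized entropy versus volume for pseudo-Anosovs*, Geom. Topol. 22 (2018), 2403–2426.

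[9] L. Guth, H. Parlier and R. Young, *Pants decompositions of random surfaces*, Geom. Funct. Anal. 21 (2011), 1069–1090.

[10] A. Hatcher and W. Thurston, *A presentation for the mapping class group of a closed orientable surface*, Topology 19 (1980), 221–237.

[11] M. Ishikawa and Y. Koda, *Stable maps and branched shadows of 3-manifolds*, arXiv:1403.0596.

[12] M. Liebeck and A. Shalev, *Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks*, J. Algebra 276 (2004), 552–601.

[13] M. Magee, F. Naud and D. Puder, *A random cover of a compact hyperbolic surface has relative spectral gap $\frac3{16}-\varepsilon$*, Geom. Funct. Anal. 32 (2022), 595–661.

[14] T. Ohtsuki (ed.), *Problems on invariants of knots and 3-manifolds*, Geom. Topol. Monogr. 4 (2002), 377–572.

[15] K. Rafi and J. Tao, *The diameter of the thick part of moduli space and simultaneous Whitehead moves*, Duke Math. J. 162 (2013), 1833–1876.

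[16] D. Sleator, R. Tarjan and W. Thurston, *Short encodings of evolving structures*, SIAM J. Discrete Math. 5 (1992), 428–450.

[17] J. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.
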